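\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\bP}{\mathbf P}

\begin{document}

\title{A polynomial bound for the number of maps\\
from a curve of bounded gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heier conjectured that the number of maps from a curve of genus $g$ onto a curve of genus at least $2$ is bounded by a polynomial in $g$. We prove this for source curves of any bounded gonality, uniformly in the target. We also obtain a quasi-polynomial bound when the target varies, and a polynomial bound for targets of any dimension with ample cotangent bundle. Instead of representing the maps in a lattice, we show that they all solve one differential equation of bounded order.
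\end{abstract}

\section{Introduction}

Let $X,Z$ be complex curves of genus at least $2$ and let $g=g(X)$. By the theorem of de Franchis \cite{dF}, the set
$$
M(X,Z)=\{f:X\longrightarrow Z\mid f\text{ non-constant}\}
$$
is finite. We write $m(X,Z)$ for its cardinality. Severi showed that the number $m(X)$ of subfields of $\C(X)$ of genus at least $2$ is finite too.

The first effective bound for $m(X,Z)$ is due to Martens \cite{Ma}. It was improved by Tanabe \cite{Ta1}, by Naranjo and Pirola \cite{NP}, and by Chamizo and Fuertes \cite{CF}. For $m(X)$ see \cite{HS,Ka,AP} and the recent paper \cite{Ta2}. All these bounds are at least exponential in $g$; in the worst case the best of them have the shape $(cg)^{2g}$.

Heier conjectured that $m(X,Z)$ is bounded by a polynomial in $g$ \cite[Conjecture 2.2]{He}, and \cite{NP} singles this out as probably the most interesting open problem in the subject. No such bound holds for $m(X)$: Kani \cite{Ka} found curves with $m(X)>\exp(c(\log g)^2)$.

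The proofs just quoted attach to a map an element of a lattice of rank at least $2g$, and count lattice points by packing or by reduction modulo an integer. This leads to exponential bounds. There is also a geometric reason why polynomial bounds are delicate. A chain of $k$ copies of a curve $Z$ of genus $2$, glued at Weierstrass points, is a limit of hyperelliptic curves of genus $2k$ and has $2^k$ finite maps onto $Z$. Thus the irreducibility of $X$ has to be used in an essential way.

In this paper we prove Heier's conjecture for curves of bounded gonality. This covers hyperelliptic curves, trigonal curves and so on, with no condition on the target or on the degree of the maps. We do not prove the whole conjecture: our exponent depends on the gonality, and it is not explicit, because one step is a compactness argument.

Here is the idea of the proof. Fix a map $X\to\PP^1$ of bounded degree. By restriction of scalars, a map $X\to Z$ becomes a point over $\C(t)$ of a variety of bounded dimension, that is, a vector of polynomials in $t$. We show that the ratios of its coordinates satisfy differential equations of bounded order, the same for all the maps of a given degree. A solution depends on boundedly many initial values. Since the maps are rigid, B\'ezout's theorem in the space of initial values gives a polynomial bound.

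The construction of a first equation goes back to the jet differentials of Green and Griffiths \cite{GG} and to the logarithmic gain found by Demailly \cite{De}. We use the elementary form of this mechanism discovered by Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} for the list decoding of Reed--Solomon codes; see also \cite{Je,HKS}. Recovering the solutions from their initial values is likewise an idea from coding theory \cite{Ko,Je}. In those works there is one unknown function, and one equation is enough. Here there are several unknowns, and we must go on producing equations on an arbitrary, possibly singular, differential subvariety. This is the main new point. We handle it by imposing conditions not at fixed values of $t$, but at the moving points where a general projection of the subvariety ramifies. These points avoid the singularities, and the negativity of the tangent bundle of $Z$ forces them to be numerous.

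This argument needs the genus of $Z$ to be bounded. For targets of large genus we use a second and simpler interpolation, in the plane.

For hyperelliptic $X$, two maps to $Z$ define a rational curve on the surface of general type $(Z\times Z)/\pm1$. So the finiteness of rational curves on such surfaces, announced in \cite{EC}, would bound $m(X,Z)$ in terms of $Z$. That argument is limited to gonality $2$ and is not uniform in $Z$, and we do not use it.

The paper is organized as follows. In \S2 we collect some preliminaries, and in \S3 we prove the interpolation lemma. Our main result, whose proof is completed in \S6, is:

\begin{theorem}\label{th1}
For every $\gamma$ there is a constant $C=C(\gamma)$ such that
$$
m(X,Z)\le g^{C}
$$
for every curve $X$ of genus $g\ge2$ and gonality at most $\gamma$, and every curve $Z$ of genus at least $2$.
\end{theorem}

The bound must grow at least linearly in $g$, since $y^2=x^{2g+2}-1$ has at least $8g+8$ automorphisms. In the same section we let the target vary:

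\begin{theorem}\label{th2}
Let $X$ be a curve of genus $g\ge2$ and gonality at most $\gamma$. Then
$$
m(X)\le\exp\big(C(\gamma)(\log g)^2\big).
$$
For each $h\ge2$, the field $\C(X)$ has at most $g^{C(\gamma,h)}$ subfields of genus $h$.
\end{theorem}

In \S5 we treat targets of higher dimension, where finiteness is due to Noguchi and Sunada \cite{NS}.

\begin{theorem}\label{th3}
Let $Z$ be a smooth projective variety with ample cotangent bundle. For every $\gamma$ there is $C=C(Z,\gamma)$ such that, for $g\ge 2$:
\begin{enumerate}
\item[a)] a curve of genus $g$ and gonality at most $\gamma$ has at most $g^C$ non-constant maps to $Z$;
\item[b)] if $\dim X=\dim Z$ and through a general point of $X$ there passes a curve of geometric genus at most $g$ and gonality at most $\gamma$, then there are at most $g^C$ dominant rational maps from $X$ to $Z$.
\end{enumerate}
\end{theorem}

All three theorems rest on the following one, proved in \S4. A point of height $d$ is called $\epsilon$-negative if the tangent bundle along it splits with all degrees at most $-\epsilon d$; see \ref{defneg}.

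\begin{theorem}\label{th4}
For all $N,\delta\ge1$ and $\epsilon>0$ there is a constant $C$ with the following property. A closed subscheme of $\PP^N$ over $\C(t)$, defined by forms of degree at most $\delta$, has at most $(2d)^C$ $\epsilon$-negative points of height $d$, for every $d\ge1$.
\end{theorem}

Note that $C$ does not depend on the heights of the coefficients of the forms.

\section{Notations and Preliminaries}

\subsection{Notations}

We work over $\C$. Curves are smooth, irreducible and projective, except for plane curves and when we speak of geometric genus. Derivatives $u',u^{(j)}$ are taken with respect to $t$. We write $\C[t]_{\le d}$ for the polynomials of degree at most $d$.

We use B\'ezout's theorem in the following form: an algebraic subset of $\C^q$ or $\PP^q$ defined by polynomials of degree at most $\Lambda$ has at most $\Lambda^q$ irreducible components \cite[Example 12.3.1]{Fu}.

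\subsection{Heights and negative points}

A subspace $V\subset\C(t)^n$ is the generic fibre of a unique subbundle $\mathcal V\subset\OO_{\PP^1}^n$. Its height is $H(V)=-\deg\mathcal V$. A point $P\in\PP^N(\C(t))$ of height $d$ is a map $P:\PP^1\to\PP^N$ of degree $d$. It is given by a vector $\p$ of coprime polynomials of maximal degree $d$.

Let $W\subset\PP^N$ be defined over $\C(t)$ by a system of forms $E$, and let $P\in W(\C(t))$. We denote by $dE(\p)$ the Jacobian matrix with respect to the coordinates of $\PP^N$. Let $T_P\subset P^*T_{\PP^N}$ be the subbundle whose generic fibre is the Zariski tangent space of $W$ at $P$.

\begin{definition}\label{defneg}
A point $P$ of height $d\ge1$ is {\bf $\epsilon$-negative} if every line subbundle of $T_P$ has degree at most $-\epsilon d$.
\end{definition}

Since $T_P$ splits, all its non-zero subsheaves then have degree at most $-\epsilon d$.

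\begin{lemma}\label{neg}
Let $P=[\p]$ be $\epsilon$-negative of height $d$.
\begin{enumerate}
\item[a)] If $V\subset\ker dE(\p)$ has dimension $\ell\ge2$, then $H(V)\ge(\ell+\epsilon)d$.
\item[b)] $[\p]$ is an isolated point of $\{[\q]\in\PP(\C[t]_{\le d}^{N+1})\mid E(\q)=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Euler sequence $0\to\OO\to\OO(d)^{N+1}\to P^*T_{\PP^N}\to0$. The map $\mathcal V(d)\to T_P$ is non-zero and its kernel lies in $\OO$. Hence $\ell d-H(V)\le-\epsilon d$, which is a). In b), the tangent space at $[\p]$ injects into $H^0(T_P)=0$.
\end{proof}

\subsection{Counting solutions of a differential equation}

\begin{lemma}\label{taylor}
Let $0\ne Q\in\C(t)[Y_0,\dots,Y_k]$ have degree at most $\delta$. Let $\mathcal S$ be a finite set of algebraic functions $u$ with $Q(u,\dots,u^{(k)})=0$. Fix a general $t_0\in\C$ and a branch of each $u$ at $t_0$. Then $\mathcal S$ is a union of at most $\delta$ subsets, for each of which there are $S,P_0,P_1,\ldots\in\C[Y_0,\dots,Y_k]$ with $\deg S\le\delta$, $\deg P_j\le2j\delta+1$, and
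$$
S(c)\ne0,\qquad u^{(j)}(t_0)=\frac{P_j(c)}{S(c)^{2j}},\qquad\text{where }c=(u(t_0),\dots,u^{(k)}(t_0)).
$$
\end{lemma}

\begin{proof}
Put $Q_0=Q$ and $Q_{i+1}=\partial Q_i/\partial Y_{k_i}$, where $Y_{k_i}$ is the last variable occurring in $Q_i$. After at most $\delta$ steps we reach a non-zero element of $\C(t)$. So for each $u$ there is an $i$ such that $Q_i$ vanishes on $u$ and $S=Q_{i+1}$ does not. Differentiating $Q_i=0$ expresses $S\cdot u^{(k_i+1)}$ as a polynomial of degree at most $\delta$ in $u,\dots,u^{(k_i)}$. By induction $u^{(j)}=P_j/S^{2j}$, with $P_j$ a polynomial over $\C(t)$ of degree at most $2j\delta+1$ in $u,\dots,u^{(k_i)}$. Now put $t=t_0$.
\end{proof}

\begin{lemma}\label{count}
Let $n\le\Lambda$, and let $\mathcal H\subset\PP^{n-1}$ be defined by forms of degree at most $\Lambda$. Let $A(c)$ be a matrix with $n$ columns whose entries are polynomials of degree at most $\Lambda$ in $c\in\C^q$. Then at most $\Lambda^{3q}$ isolated points of $\mathcal H$ are of the form $\PP(\ker A(c))$.
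\end{lemma}

\begin{proof}
Choose one value of $c$ for each such point. Take $n-1$ general linear combinations of the rows of $A$, so that they are independent at the chosen values. Their maximal minors give a polynomial map $v:\C^q\to\C^n$ of degree at most $\Lambda^2$ which spans $\ker A(c)$ at these values. The preimage under $v$ of the affine cone over $\mathcal H$ has at most $\Lambda^{3q}$ components. A component through a chosen $c$ is contracted by $[v]$ to the isolated point $[v(c)]$. So different points lie under different components.
\end{proof}

\subsection{Weighted monomials}

Take $\ell$ variables of weight $j$ for each $j\ge1$. Let $p_\ell(m)$ be the number of monomials of weight at most $m$, and let $p_\ell(m,e)$ count those which also have degree at most $e$.

\begin{lemma}\label{monom}\
\begin{enumerate}
\item[a)] For every $a$ there is $m\ge1$ with $p_1(m+a)\le2p_1(m)$.
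\item[b)] Let $0<\kappa<1$ and $\nu\ge2$, and put
$$
a=\lfloor(1-\kappa)\nu\log\nu\rfloor,\qquad e=(1+\kappa)\ell\nu(\log\nu+2).
$$
Then there is $m$ with $p_\ell(m+a)\le\frac2\kappa\,\nu^{1-\kappa}\,p_\ell(m,e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum $\Theta=\sum_Mq^{\mathrm{weight}(M)}=\prod_j(1-q^j)^{-\ell}$ converges for all $0<q<1$. So $p_1$ grows subexponentially, which gives a).

For b), take $q=\exp(-1/\nu)$ and give $M$ the probability $q^{\mathrm{weight}(M)}/\Theta$. The mean degree is
$$
\ell\sum_{j\ge1}\frac1{\exp(j/\nu)-1}\le\ell\nu(\log\nu+2).
$$
By Markov's inequality the degree is at most $e$ with probability at least $\kappa/2$. Hence
$$
\sum_{m\ge0}p_\ell(m,e)q^m\ge\frac\kappa2\cdot\frac\Theta{1-q},\qquad
\sum_{m\ge0}p_\ell(m+a)q^m\le\frac{q^{-a}\Theta}{1-q}\le\frac{\nu^{1-\kappa}\Theta}{1-q},
$$
and the claim follows by comparing the two series.
\end{proof}

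\section{The interpolation lemma}

Fix integers $D,\ell,c,d\ge1$. A polynomial in $t$ and other variables has {\bf size} at most $A$ if its degree in $t$ is at most $Ad$ and its total degree in the other variables is at most $A$. We consider unknowns
$$
\eta=(\xi,\theta)=(\xi_1,\dots,\xi_D,\theta),\qquad x=(x_1,\dots,x_{\ell-1}),\qquad y,\qquad s
$$
and a system
\begin{equation}\label{system}
\begin{gathered}
\Phi(t,\eta)=0,\qquad G(t,\eta)\,\eta'=\Psi(t,\eta,x,y),\\
G(t,\eta)\,s=\Sigma(t,\eta,x)+\Delta(t,\eta)\,y.
\end{gathered}
\end{equation}
We assume that $\Phi,G,\Sigma,\Delta$ and the components of $\Psi$ are polynomials of size at most $c$, that $\Phi$ is monic in $\theta$, and that $\Delta$ is not a zero divisor modulo $\Phi$. We also assume $\Psi_1=Gy$, so that $\xi_1'=y$.

A {\bf solution} is a tuple $(\eta,x,y,s)$ of polynomials in $t$ satisfying \eqref{system}, such that $G(t,\eta(t))\not\equiv0$ and the components of $\xi,x,s$ have degree at most $d$. A {\bf focal point} of a solution is a value $t_*\in\C$ at which $\Delta=0$ and $G\ne0$.

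\begin{proposition}\label{interp}
Given $D,\ell,c$ and $\epsilon>0$, there is $k$ such that the following holds for every $d$ and every system \eqref{system}. Let $\mathcal S$ be a finite set of solutions, each with at least $(\ell+\epsilon)d$ focal points. Then there are $\mu\in\C$ and a non-zero polynomial $Q$ of size at most $k$ such that, putting $z=(x,s+\mu\xi_1)$,
$$
Q(t,\xi,z,z',\dots,z^{(k)})=0\quad\text{for all solutions in }\mathcal S.
$$
\end{proposition}

The reason is that at a focal point the value of $s$ is determined by $\eta$ and $x$. One variable is lost there, and this makes it cheap to impose vanishing to high order. In this section $C$ denotes constants depending only on $D,\ell,c,\epsilon$.

\subsection{Computation at a focal point}

Let $\A=\C[t,\eta,x,x',y][G^{-1}]$, where $x'$ stands for $\ell-1$ new variables. Let $\A_n$ be the space of fractions $P/G^n$ with $P$ of size at most $2cn$. Then $\A_n\subset\A_{n+1}$ and $\A_n\A_{n'}\subset\A_{n+n'}$, and $\A_n$ contains the polynomials of size at most $cn$.

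For $j\ge1$ introduce variables $X_j$ (with $\ell-1$ components) and $Y_j$ of weight $j$. They stand for $x^{(j+1)}$ and $y^{(j)}$. The elements of $\A$ have weight $0$. Define a derivation of $\A[X,Y]$ by
\begin{gather*}
\partial t=1,\quad\partial\eta=\Psi/G,\quad\partial x=x',\quad\partial x'=X_1,\quad\partial y=Y_1,\\
\partial X_j=X_{j+1},\quad\partial Y_j=Y_{j+1}.
\end{gather*}
Evaluation on a solution turns $\partial$ into $d/dt$.

If $\phi\in\A_n$, then $\partial\phi$ is a combination of $1$, $Y_1$ and the components of $X_1$, with coefficients in $\A_{n+2}$. By induction on $j$,
\begin{equation}\label{sizes}
\partial^j\phi=\sum_M\phi_MM,\qquad\phi_M\in\A_{n+2(j-i+r)},
\end{equation}
where $M$ runs over the monomials in $X,Y$ of weight $i\le j$, and $r\le i$ is the degree of $M$.

Put $\tilde s=(\Sigma+\Delta y)/G+\mu\xi_1\in\A_1$ and $S_j=\partial^{j+1}\tilde s$. We give $S_j$ the weight $j$. The variables $x'$ do not occur in $\tilde s$ or in $\Delta/G$. Hence $\partial(\Delta/G)\in\A$ and $\partial\tilde s-(\Delta/G)Y_1\in\A_3$. It follows that for $j\ge1$
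\begin{equation}\label{Sj}
S_j=\frac\Delta G\,Y_{j+1}+b_jY_j+\sum_{M\ne Y_j}\phi_MM.
\end{equation}
Here $M$ has weight $i\le j$ and degree $r$, and by \eqref{sizes} we have $b_j\in\A_5$ and $\phi_M\in\A_{3+2(j-i+r)}$.

Since $\partial^{j+1}(\mu\xi_1)=\mu Y_j$, the element $b_j-\mu$ does not depend on $\mu$. The solutions in $\mathcal S$ have at most countably many focal points outside those solutions for which $\Delta$ vanishes identically, and we keep only finitely many, at least $(\ell+\epsilon)d$, for each solution. We fix $\mu$ such that no $b_j$ vanishes at any of these. From now on ``focal point'' means one of them. Put
$$
\Pi_i=\prod_{j=1}^ib_j^{\lfloor i/j\rfloor},
$$
regarded as a formal monomial in the $b_j$.

\begin{lemma}\label{focal}
Every monomial in $X,Y$ of weight $i$ agrees at all focal points with a fixed sum of terms $\phi M/\Gamma$, where $\phi\in\A_{14i}$, $M$ is a monomial in $X,S$ of weight at most $i$, and $\Gamma$ is a monomial in the $b_j$ dividing $\Pi_i$.
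\end{lemma}

\begin{proof}
As $\Pi_i\Pi_{i'}$ divides $\Pi_{i+i'}$, it is enough to treat a single variable of weight $j$. We do this by induction on $j$, with the stronger bound $\phi\in\A_{7(2j-1)}$. For the components of $X_j$ there is nothing to prove. At a focal point \eqref{Sj} gives
$$
Y_j=\frac1{b_j}\Big(S_j-\sum_{M\ne Y_j}\phi_MM\Big).
$$
If $M$ is a component of $X_j$, then $\phi_M\in\A_5$ and this term has the required form. Any other $M$ involves only variables of weight less than $j$, and satisfies $i<j$ or $r\ge2$. Substituting the inductive expressions, we get coefficients in $\A_n$ with
$$
n=3+2(j-i+r)+7(2i-r)\le7(2j-1),
$$
because $12(j-i)+5r\ge10$. The denominators obtained from $M$ divide $\Pi_j$ and do not contain $b_j$. So they still divide $\Pi_j$ after multiplication by $b_j$.
\end{proof}

\begin{lemma}\label{divisor}
For $A\ge1$, the polynomials of size at most $A$ span a subspace of dimension at most $CdA^D$ in $\C[t,\eta]/(\Phi,\Delta)$.
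\end{lemma}

\begin{proof}
The ring $B=\C[t,\eta]/(\Phi)$ is free over $\C[t,\xi]$ with basis $1,\dots,\theta^{q-1}$, where $q\le c$. Let $B_n$ consist of the elements whose coordinates have size at most $n$. Then
$$
\dim B_n=q(nd+1)\binom{n+D}D.
$$
A polynomial of size at most $A$ lies in $B_n$ with $n\le CA$. Multiplication by $\Delta$ injects $B_{n-c'}$ into $B_n$, for some $c'$ depending only on $c$. So the dimension in question is at most $\dim B_n-\dim B_{n-c'}\le CdA^D$.
\end{proof}

\subsection{Proof of Proposition \ref{interp}}

Choose $0<\kappa<1$ with $(\ell+\epsilon)(1-\kappa)>(1+\kappa)\ell$. Let $\nu$ be a large integer, and take $a,e,m$ as in \ref{monom} b). We look for $Q$ in the span of the monomials
\begin{equation}\label{monomials}
t^b\,\xi^\alpha\,z^\beta\,(z')^{\beta'}\,M.
\end{equation}
Here $b<\nu d$ and all entries of $\alpha,\beta,\beta'$ are less than $\nu$. The factor $M$ is a monomial of weight at most $m$ and degree at most $e$ in the variables $z^{(j+1)}=(X_j,S_j)$, $j\ge1$. The number of unknown coefficients is
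$$
U=d\,\nu^{D+2\ell+1}\,p_\ell(m,e).
$$

Let $i<a$, and apply $\partial^i$ to \eqref{monomials} by Leibniz's rule.

The $i'$-th derivative of $t^b\xi^\alpha$ is described by \eqref{sizes}. At a focal point we rewrite it by \ref{focal}, in terms of monomials in $X,S$ of weight at most $i'$.

The $(i-i')$-th derivative of $z^\beta(z')^{\beta'}M$ is a polynomial with constant coefficients in $z,z',X,S$. It has weight at most $m+i-i'$ and degree at most $2\ell\nu$ in $z,z'$. At a focal point the components of $z,z'$ agree with fixed elements of $\A_3$.

Finally, every monomial in the $b_j$ dividing $\Pi_a$ lies in $\A_{n'}$ with $n'\le5a(1+\log a)$. Altogether there is $n\le C\nu(\log\nu)^2$ such that, at every focal point,
$$
\Pi_a\,\partial^iQ=\sum_{\mathrm{weight}(M)\le m+a}\phi_{i,M}(Q)\,M(X,S),
$$
where $\phi_{i,M}(Q)\in\A_n$ depends linearly on $Q$.

We require that all the polynomials $G^n\phi_{i,M}(Q)$, $i<a$, lie in the ideal $(\Phi,\Delta)$. Besides $t$ and $\eta$, they involve the $2\ell-1$ variables $x,x',y$. By \ref{divisor} the number of linear conditions is at most
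$$
a\,p_\ell(m+a)\cdot Cd\,n^{D+2\ell-1}\le C\nu^{-\kappa}(\log\nu)^{2D+4\ell-1}\,U.
$$
This is less than $U$ for large $\nu$, so there is a non-zero $Q$ satisfying them.

Evaluate $Q$ on a solution in $\mathcal S$. We get a polynomial in $t$ of degree at most $d(e+(D+2\ell+1)\nu)$. Since $\Pi_a\ne0$ at the focal points, it vanishes there to order at least $a$. By the choice of $\kappa$,
$$
(\ell+\epsilon)\,a>e+(D+2\ell+1)\nu
$$
for large $\nu$. Hence the polynomial is zero. As $\nu$ and $m$ depend only on $D,\ell,c,\epsilon$, the proposition is proved.\qed

\section{Negative points}

\subsection{A differential relation between two coordinates}

\begin{proposition}\label{relation}
Given $n,\delta$ and $\epsilon>0$, there is $k$ with the following property. Let $\mathcal G\subset\C[t]_{\le d}^n$ be a finite set, $d\ge1$, and let $E$ be a system of polynomials of degree at most $\delta$ over $\C(t)$ vanishing on $\mathcal G$. Assume that
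\begin{equation}\label{hyp}
H(V)\ge(\ell+\epsilon)d\quad\text{whenever }\p\in\mathcal G,\ V\subset\ker dE(\p),\ \dim V=\ell\ge2.
\end{equation}
Then for any $i\ne j$ there is a non-zero differential polynomial in two variables over $\C(t)$, of order and degree at most $k$, which vanishes at $(p_i,p_j)$ for all $\p\in\mathcal G$.
\end{proposition}

\begin{proof}
Enlarging $E$ preserves \eqref{hyp}. So we may take for $E$ a basis of the space of all polynomials of degree at most $\delta$ vanishing on $\mathcal G$. By Cramer's rule its coefficients can be chosen to be polynomials of degree at most $C(n,\delta)d$.

Suppose the statement fails. Then for every $\iota\in\mathbb N$ there are data $(d_\iota,\mathcal G_\iota,E_\iota)$ for which $(p_1,p_2)$ satisfies no relation of order and degree at most $\iota$.

\medskip
\emph{Step 1: passage to a limit.} Fix a non-principal ultrafilter on $\mathbb N$; ``almost all $\iota$'' refers to it. Consider the sequences $(a_\iota)$ of rational functions with $\deg a_\iota/d_\iota$ bounded, and identify those which agree for almost all $\iota$. They form a differential field $\K$ of characteristic $0$. It is the fraction field of the subring $\mathbb O$ of sequences of polynomials. The $E_\iota$ define a system $E$ over $\K$.

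Let $I\subset\K\{P_1,\dots,P_n\}$ consist of the differential polynomials which vanish on $\mathcal G_\iota$ for almost all $\iota$. It is a radical differential ideal, and $I\cap\K\{P_1,P_2\}=0$. By the Ritt--Raudenbush theorem, $I$ is a finite irredundant intersection of prime differential ideals \cite[Chapter VII]{Kap}. One of them, $\mathfrak p$, satisfies $\mathfrak p\cap\K\{P_1,P_2\}=0$. Choose $U\notin\mathfrak p$ lying in all the others, so that $U\mathfrak p\subset I$.

Given $R\notin\mathfrak p$, let $\mathcal G'_\iota\subset\mathcal G_\iota$ be the subset where $UR$ is not the zero function. Then
\begin{equation}\label{generic}
Q\in\mathfrak p\iff Q\text{ vanishes on }\mathcal G'_\iota\text{ for almost all }\iota.
\end{equation}
Indeed, if $Q\in\mathfrak p$ then $UQ\in I$; and if $Q$ vanishes on $\mathcal G'_\iota$ then $URQ\in I\subset\mathfrak p$.

Let $\mathbb F$ be the fraction field of $\K\{P\}/\mathfrak p$ and let $\bP\in\mathbb F^n$ be the generic point. Below we use finitely many identities in $\mathbb F$, and finitely many non-zero elements of it. We shrink $\mathcal G'_\iota$ without further mention, by multiplying $R$ by the relevant numerators and denominators. Then the identities hold, and the elements stay non-zero, at every $\p\in\mathcal G'_\iota$ for almost all $\iota$. We drop the index $\iota$ from $d$.

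\medskip
\emph{Step 2: the symbol.} Put $F_j=\K(\bP,\dots,\bP^{(j)})$, and let $\ell_j$ be the transcendence degree of $F_j/F_{j-1}$. Choose $\ell_j$ components of $\bP^{(j)}$ forming a transcendence basis, and differentiate the minimal polynomials of the others. This shows that $\bP^{(j+1)}$ is an affine function, with coefficients in $F_j$, of the corresponding $\ell_j$ components of $\bP^{(j+1)}$. Hence $\ell_{j+1}\le\ell_j$, and $\ell_j=\ell$ is constant for $j\ge k_0$, for some $k_0\ge 1$. We have $\ell\ge2$, because $P_1,P_2$ are differentially independent.

Put $F=F_{k_0}$. Then
$$
\bP^{(k_0+1)}=\mathbf b+v_1\mathbf e_1+\dots+v_\ell\mathbf e_\ell,\qquad\mathbf b,\mathbf e_i\in F^n,
$$
where the $v_i$ are components of $\bP^{(k_0+1)}$. Counting transcendence degrees, we see that the $v_i$ and all their derivatives are algebraically independent over $F$.

Let $V\subset F^n$ be the $\ell$-dimensional span of the $\mathbf e_i$. Differentiating $E(\bP)=0$ a total of $k_0+1$ times shows that $dE(\bP)\bP^{(k_0+1)}$ has entries in $F$. Hence $V\subset\ker dE(\bP)$. Specializing the $\mathbf e_i$ at $\p\in\mathcal G'_\iota$, we get an $\ell$-dimensional space $V_\p\subset\ker dE_\iota(\p)$. By \eqref{hyp}, $H(V_\p)\ge(\ell+\epsilon)d$.

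\medskip
\emph{Step 3: a general projection.} For each $\iota$ choose general linear forms $\lambda_1,\dots,\lambda_{\ell-1}$ on $\C^n$. The bundle $\mathcal V_\p^\vee$ is globally generated of rank $\ell$ on a curve. So, for each of the finitely many $\p\in\mathcal G'_\iota$, these forms define a surjection $\mathcal V_\p\to\OO^{\ell-1}$. Its kernel is a line subbundle $\mathcal L_\p\subset\OO^n$ of degree $-H(V_\p)$. Choose one more form $\lambda_0$, which is non-zero on every $\mathcal L_\p$.

As $\iota$ varies these forms define constant linear forms over $\K$, and they are coordinates on $V$. Put $x_i=\lambda_i\bP^{(k_0+1)}$ and $y=\lambda_0\bP^{(k_0+1)}$. Then
$$
\bP^{(k_0+1)}=\mathbf b_0+\sum_{i=1}^{\ell-1}x_i\mathbf b_i+y\,\mathbf e,\qquad\mathbf b_i,\mathbf e\in F^n,
$$
where $\lambda_0\mathbf e=1$ and $\mathbf e$ specializes to a rational section of $\mathcal L_\p$. The elements $x_i,y$ and their derivatives are again algebraically independent over $F$.

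The element $\xi_1=\lambda_0\bP^{(k_0)}$ is transcendental over $\K$, since $\xi_1'=y\notin F$. Complete it to a transcendence basis $\xi$ of $F/\K$ by components of $\bP,\dots,\bP^{(k_0)}$. Choose a primitive element $\theta$ of $F/\K(\xi)$ in $\mathbb O[\bP,\dots,\bP^{(k_0)}]$. After scaling it, its minimal polynomial $\Phi$ is monic with coefficients in $\mathbb O[\xi]$.

Put $\eta=(\xi,\theta)$. The derivative $\eta'$ is affine in $x,y$ over $F$. Choose a common denominator $G\in\mathbb O[\xi]$ such that $G\eta'$, $G\mathbf b_i$ and $G\mathbf e$ are polynomials in $\eta,x,y$ over $\mathbb O$. Write $G\eta'=\Psi$, with $\Psi_1=Gy$.

Each $\mathcal L_\p$ defines a map $\PP^1\to\PP^{n-1}$ of degree $H(V_\p)$. For each $\iota$ choose a last general linear form $\lambda$. By Bertini's theorem it vanishes on each $\mathcal L_\p$ at exactly $H(V_\p)$ distinct points, all finite and all different from the zeros of $G$ along $\p$. Put $s=\lambda\bP^{(k_0+1)}$. Then
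$$
Gs=\Sigma+\Delta y,\qquad\text{with }\Delta=G\cdot\lambda\mathbf e\ne0\text{ in }F.
$$
The resultant of $\Delta$ and $\Phi$ is non-zero. So, for almost all $\iota$, the specialization of $\Delta$ is not a zero divisor modulo that of $\Phi$.

\medskip
\emph{Step 4: the contradiction.} For almost all $\iota$ we have obtained a system \eqref{system}, with $D,\ell,c$ independent of $\iota$. Each $\p\in\mathcal G'_\iota$ gives a solution. Indeed $\xi,x,s$ are constant linear combinations of derivatives of the $p_i$, so they have degree at most $d$. This solution has $H(V_\p)\ge(\ell+\epsilon)d$ focal points.

Apply \ref{interp} for each $\iota$. We get a constant $\mu\in\K$ and a non-zero polynomial $Q$ over $\K$. By \eqref{generic},
$$
Q(\xi,z,\dots,z^{(k)})=0\ \text{ in }\mathbb F,\qquad z=(x,s+\mu\xi_1).
$$
But $z$ is obtained from $(x,y)$ by an invertible affine transformation over $F$, because $\Delta\ne0$. Hence the components of $z,z',\dots$ are algebraically independent over $F$, and together with $\xi$ they are algebraically independent over $\K$. This is a contradiction.
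\end{proof}

\subsection{Proof of Theorem \ref{th4}}

We may assume $\epsilon\le1$. Let $\mathcal F$ be a finite set of $\epsilon$-negative points of height $d$; it is enough to bound its cardinality. After a constant change of coordinates, $p_0\ne0$ for all of them.

Let $k$ be given by \ref{relation} for $N+1$, $\delta$ and $\epsilon/4$. Put $d'=\lfloor\epsilon d/(2N+2)\rfloor$. If $d'<k$, then $d$ is bounded, and we conclude by \ref{neg} b) and B\'ezout's theorem. So assume $d'\ge k$.

Let $\mathcal G$ consist of the vectors $\varphi\p$, where $[\p]\in\mathcal F$ and $\varphi$ is a polynomial of degree $d'$ with coefficients in $\{1,\dots,k+1\}$. As $E$ is homogeneous, $\ker dE(\varphi\p)=\ker dE(\p)$. For $\ell\le N+1$ we have
$$
(\ell+\epsilon)d\ge(\ell+\epsilon/4)(d+d').
$$
So by \ref{neg} a) we can apply \ref{relation} to $\mathcal G$. For each $i\ge1$ we get a non-zero differential polynomial $Q_i$ with $Q_i(\varphi p_0,\varphi p_i)=0$ on $\mathcal G$.

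This expression has degree at most $k$ in the coefficients of $\varphi$. It therefore vanishes for all $\varphi\in\C[t]_{\le d'}$. At a general point the $k$-jet of $\varphi p_0$ is arbitrary. Hence $Q_i(Y,Yr_i)=0$ identically in the differential variable $Y$, where $r_i=p_i/p_0$. On the other hand $Q_i(Y,YR)$ is a non-zero differential polynomial in $Y,R$. Taking the coefficient of a suitable monomial in $Y,Y',\dots$, we obtain a non-zero equation of order and degree at most $k$ satisfied by $r_i$, for all points of $\mathcal F$.

Apply \ref{taylor} to $r_1,\dots,r_N$ at a general $t_0$. This divides $\mathcal F$ into at most $k^N$ subsets. On each of them the linear system
$$
q_i\equiv r_i\,q_0\pmod{(t-t_0)^{2d+1}},\qquad i=1,\dots,N,\quad\q\in\C[t]_{\le d}^{N+1},
$$
has, after clearing denominators, a fixed matrix $A(c)$. Its entries are polynomials of degree $O(d)$ in the initial values $c\in\C^{N(k+1)}$.

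At the initial values of $[\p]$, a solution satisfies $q_ip_0=p_iq_0$, since both sides have degree at most $2d$. As the $p_i$ are coprime of maximal degree $d$, the kernel is $\C\p$. By \ref{neg} b) and \ref{count},
$$
\#\mathcal F\le k^N\,O(d)^{3N(k+1)},
$$
with constants depending only on $N,\delta,\epsilon$.\qed

\section{Targets with negative tangent bundle}

\subsection{Restriction of scalars}

\begin{proposition}\label{weil}
Let $Z\subset\PP^R$ be a smooth locally closed subvariety, let $\epsilon>0$ and $\gamma\ge1$. There is $C$ such that a curve $X$ of genus $g\ge2$ and gonality at most $\gamma$ has at most $g^C$ non-constant maps $f:X\to Z$ with the following property: every line subbundle of $f^*T_Z$ has degree at most $-\epsilon\deg f^*\OO(1)$.
\end{proposition}

\begin{proof}
Put $d=\deg f^*\OO(1)$. The non-zero map $T_X\to f^*T_Z$ gives $d\le(2g-2)/\epsilon$. So it is enough to bound a finite set of such maps, with the same $d$, by a power of $2d$.

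Let $\pi:X\to\PP^1$ have degree $n\le\gamma$. Since $H^0(\pi_*\OO_X(-1))=0$, the dual of $\pi_*\OO_X$ is globally generated. Hence $\pi_*\OO_X$ is a subbundle of $\OO^{n+1}$. This gives a $\C(t)$-linear injection $\jmath:\C(X)\to\C(t)^{n+1}$ such that a function is regular along $\pi^{-1}(t_0)$ if and only if its image is regular at $t_0\in\PP^1$. We apply $\jmath$ to vectors componentwise.

Choose general homogeneous coordinates $\sigma_0,\dots,\sigma_R$. Then, for each of our maps, the divisors $D_j=\pi_*f^*\{\sigma_j=0\}$, $j=0,1$, have degree $d$ and disjoint supports. Put $u_i=(\sigma_i/\sigma_0)\circ f$ and $u=(u_0,\dots,u_R)$. Let $q\in\C(t)$ be the norm of $u_1$, so that $\operatorname{div}q=D_1-D_0$. Define
$$
P_f=\big(1:\jmath(u):q:\jmath(qu/u_1)\big)\in\PP^N(\C(t)),\qquad N=2(n+1)(R+1)+1.
$$
Clearly $P_f$ determines $f$. The poles of $\jmath(u)$ are bounded by $D_0$ and those of $\jmath(u/u_1)$ by $D_1$. So $P_f$ has height $d$.

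On points $(1:\mathbf a:q:\mathbf b)$ impose the following conditions:
\begin{itemize}
\item $\mathbf a=\jmath(u)$ and $\mathbf b=\jmath(v)$ for some $u,v\in\C(X)^{R+1}$, with $u_0=1$;
\item $u$ satisfies the equations of the closure of $Z$;
\item $q$ is the norm of $u_1$, and $u_1v=qu$.
\end{itemize}
These are polynomial equations over $\C(t)$, of degree bounded in terms of $Z$ and $n$. After homogenization they define a scheme $W$ containing all the $P_f$.

A tangent vector to $W$ at $P_f$ is determined by the variation $\dot u$ of $u$, and $\dot u$ is a rational section of $f^*T_Z$. Suppose that the tangent vector is a section of $T_{P_f}$ regular at $t_0$. If $t_0\notin D_0$, then $P_f(t_0)$ lies in the affine chart of the first coordinate, and so $\jmath(\dot u)$ is regular at $t_0$. If $t_0\notin D_1$, then $P_f(t_0)$ lies in the chart of the coordinate $q$, and the variation of $\jmath(u/u_1)$ is regular at $t_0$. In both cases the section of $f^*T_Z$ is regular along $\pi^{-1}(t_0)$. We have thus an injection of sheaves
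$$
T_{P_f}\hookrightarrow\pi_*f^*T_Z.
$$
A line subbundle $\OO(a)\subset T_{P_f}$ gives a non-zero map $\pi^*\OO(a)\to f^*T_Z$, so $na\le-\epsilon d$. Therefore $P_f$ is $(\epsilon/n)$-negative, and Theorem \ref{th4} applies.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

Embed $Z$ in a projective space. As $\Omega_Z$ is ample, there is $\epsilon>0$ such that $\Omega_Z\langle-\epsilon\OO(1)\rangle$ is nef \cite[\S6.2]{La}. Then every non-constant map from a curve to $Z$ has the property in \ref{weil}. This proves a).

For b), take finitely many dominant rational maps. There is a dense open subset of $X$ on which they are all defined and \'etale, and at each point of which they take different values (compare the rational domain of \cite{NP}). Choose one of the given curves meeting this open set. On its normalization the maps are non-constant and pairwise distinct, so a) applies.\qed

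\subsection{Targets of bounded genus}

\begin{proposition}\label{small}
Let $h\ge2$, and let $X$ have genus $g\ge2$ and gonality at most $\gamma$. Then $\sum_Zm(X,Z)\le g^{C(\gamma,h)}$, where $Z$ runs over the isomorphism classes of curves of genus $h$.
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the universal curve over the moduli space of curves of genus $h$ with level $3$ structure. It is smooth and quasi-projective. Fix an embedding, and let $e$ be the degree of the fibres. For a fibre $Z$, the bundle $T=T_{\mathcal Z}|_Z$ is an extension
$$
0\to T_Z\to T\to\OO_Z^{3h-3}\to0.
$$
Every subbundle of $T$ has degree at most $0$. A non-zero one of degree $0$ would map isomorphically onto a trivial subbundle of $\OO_Z^{3h-3}$, over which the extension would split. This is impossible, as the Kodaira--Spencer map is injective. Hence the maximal slope of $T$ is at most $-1/(3h-2)$.

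Semistability is preserved by finite pull-back \cite[\S6.4]{La}. So, for $f\in M(X,Z)$, every line subbundle of $f^*T$ has degree at most $-\deg f/(3h-2)$. Now apply \ref{weil} to $\mathcal Z$, with $\epsilon=1/(e(3h-2))$.
\end{proof}

\section{Curves}

It remains to deal with targets of large genus.

\subsection{Plane curves through a grid}

\begin{lemma}\label{grid}
For every $\kappa>0$ there are constants $\Lambda,C$ with the following property. Let $S_1,S_2\subset\C$ be finite sets with $s_1,s_2\ge1$ elements. Consider the irreducible plane curves $F(t,u)=0$, with $b_1=\deg_tF\ge1$ and $b_2=\deg_uF\ge1$, which contain at least
$$
\max\{\kappa(b_2s_1+b_1s_2),\ \Lambda b_1b_2\}
$$
points of $S_1\times S_2$. There are at most $(2s_1s_2)^C$ such curves.
\end{lemma}

\begin{proof}
Take an integer $\rho\ge1/\kappa$, and put $\nu=9\rho$ and $a=4\rho\nu$. Choose $m\ge1$ with $p_1(m+a)\le2p_1(m)$, by \ref{monom} a), and put $\Lambda=4m$.

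Give $u^{(j)}$ the weight $j$. We look for a polynomial $Q(t,u,u',\dots,u^{(m)})$ of degree less than $\nu s_1$ in $t$, of degree less than $\nu s_2$ in $u$, and of weight at most $m$. This gives $\nu^2s_1s_2\,p_1(m)$ unknowns. For each $(\alpha,\beta)\in S_1\times S_2$, substitute
$$
t=\alpha+\tau,\qquad u=\beta+\sum_{j\ge1}u_j\tau^j,
$$
with $u_j$ a variable of weight $j$, and require the result to be divisible by $\tau^a$. The coefficient of $\tau^i$ has weight at most $m+i$. So there are at most $s_1s_2\,a\,p_1(m+a)$ conditions. Since $2a<\nu^2$, a non-zero $Q$ exists.

Let $F=0$ be one of our curves, containing $n$ points of the grid. On its normalization, a polynomial in $t,u$ of bidegree at most $(c_1,c_2)$ either vanishes identically or has at most $c_1b_2+c_2b_1$ zeros. In particular $F_u$ vanishes at no more than $2b_1b_2\le n/2$ of the grid points on the curve. At each of the others, $t$ is a local coordinate and $Q$ vanishes to order at least $a$.

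By implicit differentiation, $F_u^{2j-1}u^{(j)}$ is a polynomial in $t,u$ of bidegree at most $(2j-1)(b_1,b_2)$. So, on the curve, $F_u^{2m}Q$ is a polynomial of bidegree at most $(\nu s_1+2mb_1,\nu s_2+2mb_2)$. If it were not identically zero, its number of zeros would be at most
$$
\nu(b_2s_1+b_1s_2)+4mb_1b_2\le(\rho\nu+1)\,n<\frac{an}2.
$$
Hence the algebraic function $u(t)$ satisfies $Q=0$.

Fix $(b_1,b_2)$; note that $b_1b_2\le s_1s_2$. Let $\mathcal H$ be the set of polynomials of bidegree at most $(b_1,b_2)$, up to scalars, which vanish at more than $2b_1b_2$ points of the grid. It is a finite union of linear spaces, and it is defined by products of at most $s_1s_2$ linear forms. A polynomial of this bidegree with more than $2b_1b_2$ zeros on $F=0$ is a scalar multiple of $F$. So $[F]$ is an isolated point of $\mathcal H$. For the same reason $F$ spans the kernel of the linear system
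$$
F_1(t,u(t))\equiv0\pmod{(t-t_0)^{2b_1b_2+1}},\qquad F_1\text{ of bidegree at most }(b_1,b_2),
$$
for general $t_0$.

By \ref{taylor}, any finite set of our curves is divided into at most $\nu s_2+m$ subsets, on each of which this system has a fixed matrix $A(c)$, $c\in\C^{m+1}$. The degrees of its entries are bounded by a polynomial in $s_1s_2$. We conclude by \ref{count}, summing over $(b_1,b_2)$.
\end{proof}

\subsection{Maps to curves of large genus}

Fix $\pi=t:X\to\PP^1$ of degree at most $n=\gamma$. Let $\Lambda$ be given by \ref{grid} for $\kappa=1/(8n^4)$, and put
$$
h_0=\max\{24n^3,\Lambda n^5\}.
$$
Let $f:X\to Z$ have degree $r$, with $h=g(Z)\ge h_0$.

There are at most $2^n$ fields between $\C(t)$ and $\C(X)$. Each of them is the function field of a curve of genus at most $g$, with a map of degree at most $n$ to $\PP^1$. So, at the cost of a factor $2^n$, we only need to count the maps such that
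\begin{equation}\label{bir}
\C(X)=\C(t)\cdot f^*\C(Z).
\end{equation}
Then Castelnuovo's inequality \cite[Theorem 3.11.3]{St} gives $g\le rh+(n-1)(r-1)$. Hence the ramification divisor $R_f$ of $f$ has degree at most $4nr$, and the set $S$ of finite branch values of $\pi$ has at most $4rh$ elements. Note also that $rh\le2g$.

Some coefficient $\phi$ of the characteristic polynomial of $t$ over $\C(Z)$ is non-constant, and it has at most $n$ poles. So $Z$ has a map $\phi:Z\to\PP^1$ of degree at most $n$. We fix one for each $Z$. The set $B$ of its finite branch values has at most $3h$ elements. Its reduced ramification divisor $R$ has degree at least $2h/n$.

Put $u=\phi\circ f$, and let $F(t,u)=0$ be the irreducible relation between $t$ and $u$. We have $1\le\deg_tF\le nr$ and $1\le\deg_uF\le n$. Let $\mathcal N\subset X$ consist of the ramification points of $f$, the poles of $t$ and $u$, and the zeros of $F_t(t,u)$. Then
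$$
\#\mathcal N\le4nr+n+nr+2n^2r\le8n^2r.
$$
So the part of $f^*R$ supported on $\mathcal N$ has degree at most $\#\mathcal N+\deg R_f\le12n^2r$. We call the other points of $f^*R$ {\bf good}. They have multiplicity one.

At a good point $x$ we have $du=0$ and $F_t\ne0$. From $F_t\,dt+F_u\,du=0$ we get $dt=0$. Therefore
\begin{equation}\label{good}
t(x)\in S\quad\text{and}\quad u(x)\in B\qquad\text{for every good point }x.
\end{equation}

\subsection{Proof of Theorem \ref{th1}}

If $g(Z)<h_0$ we apply \ref{small}. Otherwise we may assume \eqref{bir}. There are at least $2rh/n-12n^2r\ge rh/n$ good points. By \eqref{good}, the curve $F=0$ contains at least $rh/n^2$ points of the grid $S\times B$, and this grid does not depend on $f$. With the notations of \ref{grid},
$$
\kappa(b_2s_1+b_1s_2)\le7\kappa nrh\le\frac{rh}{n^2},\qquad\Lambda b_1b_2\le\Lambda n^2r\le\frac{rh}{n^2}.
$$
Since $s_1,s_2\le8g$, there are at most $g^{C(\gamma)}$ possible curves $F=0$. Each of them determines $u\in\C(X)$ up to $n$ choices, and $u$ determines $f$ up to $n$ choices.\qed

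\subsection{Proof of Theorem \ref{th2}}

The second assertion follows from \ref{small}, and so does the first for the subfields of genus less than $h_0$. Consider then $f:X\to Z$ with $h\ge h_0$ satisfying \eqref{bir}, where now $Z$ varies.

Let $\Gamma$ be the normalization of a component of $X\times_ZX$. Its two projections $q_1,q_2$ to $X$ have the same degree $e\le r$. The divisor $q_1^*f^*R=q_2^*f^*R$ has degree at least $2erh/n$. Its part lying over $\mathcal N$ under $q_1$ or $q_2$ has degree at most $24n^2er$. The remaining part is reduced, and its points give distinct pairs of good points, since $f$ is \'etale at both members of each pair. There are at least $erh/n$ such pairs.

By \eqref{good}, the image of $\Gamma$ in $\PP^1\times\PP^1$ contains at least $erh/n^3$ points of $S\times S$. Its two degrees lie between $1$ and $ne$. Therefore
$$
\kappa(b_2s_1+b_1s_2)\le8\kappa nerh=\frac{erh}{n^3},\qquad\Lambda b_1b_2\le\Lambda n^2er\le\frac{erh}{n^3}.
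$$
The grid $S\times S$ depends neither on $Z$ nor on $f$, and the preimage in $X\times X$ of such a curve has at most $n^2$ components. By \ref{grid}, all the curves $\Gamma$, for all $Z$ and $f$, belong to one set with at most $g^{C(\gamma)}$ elements.

Finally, $f^*\C(Z)$ is the intersection of the fields
$$
L_\Gamma=\{\varphi\in\C(X)\mid\varphi\circ q_1=\varphi\circ q_2\text{ on }\Gamma\},
$$
over all the components of $X\times_ZX$. A strictly decreasing chain of fields from $\C(X)$ to $f^*\C(Z)$ has at most $\log_2r$ steps. So at most $\log_2g$ of the fields $L_\Gamma$ already determine $f^*\C(Z)$. This leaves at most $(g^{C(\gamma)}+1)^{\log_2g}$ possibilities, and the theorem follows.\qed

\end{document}
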